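\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Alg}{\on{Alg}}
\newcommand{\Mod}{\on{Mod}}
\newcommand{\RMod}{\on{RMod}}
\newcommand{\Lin}{\on{LinCat}}
\newcommand{\Fun}{\on{Fun}}
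\newcommand{\Map}{\on{Map}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\cn}{\mathrm{cn}}
\DeclareMathOperator*{\colim}{colim}

\title{$\infty$-categorical monoid quotients via dilations\\ and skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the homotopy quotient of a ring spectrum by a monoid, or by any connected $\infty$-category, is described by the skew group algebra of a dilation of the action. For a discrete monoid or category $I$, we then prove a dichotomy. If $I$ satisfies the Ore conditions, the homotopy quotient of every $I$-diagram of dg-categories is the classical dg-category of fractions. If it does not, then actions of $I$ on ordinary algebras, up to equivalence of their homotopy quotients, model the entire $\infty$-category of connective dg-algebras with an action of the homotopy group completion of $I$.
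\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Skew group algebras and skew monoid algebras}

Let $M$ be a monoid acting by endomorphisms on an algebra $A$ over a field $k$. The skew monoid algebra $A\ast M=\bigoplus_{m\in M}Am$ is obtained by adjoining the elements of $M$ to $A$, subject to the rule $ma=(m.a)m$. The action also gives a functor from the one-object category $BM$ to $k$-linear stable $\infty$-categories, with value the derived $\infty$-category $\D(A)$. We call its colimit the homotopy quotient.

If $M$ is a group, Christ shows that the homotopy quotient is $\D(A\ast M)$, and proves the corresponding statements for dg-categories and ring spectra \cite[Prop.~1.1, Thm.~1.2]{Chr25}. According to \cite[Rem.~5.6]{Chr25}, the result carries over to monoids. This needs to be corrected: for the trivial action of $\mathbb{N}$ on $k$, the homotopy quotient is $\D(k[t^{\pm1}])$, whereas $k\ast\mathbb{N}=k[t]$. The obvious correction is to invert $M$ in $A\ast M$. We compute the homotopy quotient for every monoid, find exactly the monoids for which the obvious correction is always right, and determine all homotopy quotients which occur for the remaining ones.

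\subsubsection*{Dilations and skew group ring spectra}

In place of $BM$, we allow any small connected $\infty$-category $I$. Inverting all its morphisms gives a functor $q\colon I\to |I|\simeq BG$, where $G=\Omega|I|$ is a group in spaces. The fiber $\tilde I$ of $q$ is the universal cover of $I$. Given an $I$-diagram $A$ of algebras over an $\mathbb{E}_\infty$-ring spectrum $R$, its \emph{dilation} is the left Kan extension $\tilde A=q_!A$. This is the algebra $\colim_{\tilde I}A$, with $G$ acting by deck transformations. Its skew group algebra $\tilde A\rtimes G$ is the universal algebra in which this action becomes inner, see Definition~\ref{def:skew}.

\begin{theorem}\label{thm:colim}
Let $I$ be a small connected $\infty$-category and $A\colon I\to\Alg_R$ a diagram of $R$-linear ring spectra. The colimit of
\[ I\xrightarrow{\ A\ }\Alg_R\xrightarrow{\ \RMod_{(-)}\ }\Lin_R \]
is equivalent to $\RMod_{\tilde A\rtimes G}$. The underlying $R$-module of $\tilde A\rtimes G$ is $R[G]\otimes_R\tilde A$.
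\end{theorem}

If $I$ is a discrete group, then $\tilde A=A$ and this is \cite[Thm.~1.2]{Chr25}. In general, $\tilde A$ is a derived colimit of associative algebras. Our main results say what it can be.

\subsubsection*{The Ore dichotomy}

We call a $1$-category $I$ \emph{Ore} if it satisfies the following two conditions.
\begin{enumerate}[(O1)]
\item For all $f\colon a\to b$ and $h\colon a\to c$, there exist $u,v$ with $uf=vh$.
\item For all $f,h\colon a\to b$ and $s\colon a'\to a$ with $fs=hs$, there exists $u$ with $uf=uh$.
\end{enumerate}
Groups, commutative monoids and filtered categories are Ore. Any diagram $A$ of dg-categories has a dg-category of fractions $A[I^{-1}]$, defined without deriving anything, see Definition~\ref{def:fractions}. For a monoid acting on an algebra, it is the localization $(A\ast M)[M^{-1}]$. By an \emph{ordinary} algebra, we mean a $k$-algebra concentrated in degree $0$.

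\begin{theorem}\label{thm:ore}
Let $k$ be a field and $I$ a small connected $1$-category. The following are equivalent.
\begin{enumerate}[(1)]
\item $I$ is Ore.
\item For every $A\colon I\to\on{dgCat}_k$, the homotopy colimit of $A$ in the Morita model structure is Morita equivalent to $A[I^{-1}]$.
\item The homotopy colimit of every $I$-diagram of ordinary algebras, in the same model structure, is Morita equivalent to an ordinary algebra.
\end{enumerate}
\end{theorem}

There is no intermediate behaviour. Let $\Alg_k^\heartsuit\subset\Alg_k^{\cn}$ denote the category of ordinary algebras and the $\infty$-category of connective dg-algebras.

\begin{theorem}\label{thm:dichotomy}
Let $k$ be a field and $I$ a small connected $1$-category. Let $W$ be the class of morphisms in $\Fun(I,\Alg_k^\heartsuit)$ which induce equivalences of homotopy quotients. The dilation induces an equivalence of $\infty$-categories
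\[
\Fun(I,\Alg_k^\heartsuit)[W^{-1}]\simeq
\begin{cases}
\Fun(BG,\Alg_k^\heartsuit)&\text{if $I$ is Ore,}\\
\Fun(BG,\Alg_k^{\cn})&\text{if $I$ is not Ore.}
\end{cases}
\]
In the second case, the homotopy quotients of $I$-diagrams of ordinary algebras are thus exactly the $\infty$-categories $\D(T\rtimes G)$, with $T$ any connective dg-algebra with a $G$-action. If furthermore all morphisms of $I$ are monomorphisms, each such $T$ is the dilation of a diagram of injective homomorphisms of ordinary algebras.
\end{theorem}

For instance, there is a monoid with three elements whose actions on ordinary algebras model the whole homotopy theory of connective dg-algebras, see Example~\ref{ex:final}.

To prove Theorem~\ref{thm:dichotomy}, we first write every connective dg-algebra, functorially, as the derived quotient of an ordinary algebra by an idempotent. We then use a single failure of (O1) or (O2) to construct a system of generators and relations with two properties. At each object of $I$, the relations do not overlap, and hence create no higher homology. In the dilation, their only effect is to kill the idempotent.

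\subsection*{Comparison with previous results}

\subsubsection*{Ring spectra and dg-categories}

Besides the case of discrete groups \cite{Chr25}, Theorem~\ref{thm:colim} contains the case $A=R$, which is a special case of the description of modules over Thom spectra in \cite[Thm.~7.13]{CCRY25}. Quotients by $\mathbb{N}$, including actions by bimodules, are studied by Kirstein and Kremer \cite{KK24} and, for dg-categories, in \cite{Kel05,FKQ24}. For diagrams over posets, a model of the homotopy colimit as a derived localization of the Grothendieck construction appears in \cite[\S A.4]{GPS24}.

Theorem~\ref{thm:colim} and the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:ore} follow fairly directly from the methods for groups and a theorem of Lurie recalled below. The main new results are Theorem~\ref{thm:dichotomy} and the converse implication in Theorem~\ref{thm:ore}.

\subsubsection*{Ore monoids}

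Dilations of actions of Ore monoids are classical for rings and $C^*$-algebras, see \cite{Jor82,Lac00,AGGP04}. Albandik and Meyer \cite{AM15} use the filtered categories attached to an Ore monoid, and Meyer, Rodatz and Yusof \cite{MRY26} give an explicit construction, with a bicategorical universal property, of the covariance ring of a proper diagram of ring correspondences over an Ore monoid. Braun, Chuang and Lazarev \cite{BCL18} show that derived localization at an Ore set agrees with classical localization, and that it can differ otherwise. We know of no earlier proof that the Ore conditions are necessary. The additive analogue is false, since colimits of abelian groups can be exact over a connected category which is not filtered \cite{IM73}.

\subsubsection*{Discrete models for homotopy theories}

For $I=\Delta^{\on{op}}$, the equivalence in Theorem~\ref{thm:dichotomy} is the known one between simplicial algebras and connective dg-algebras \cite{SS03}. The theorem is in the spirit of Kan--Thurston \cite{KT76}, McDuff \cite{McD79} and Chuang--Holstein--Lazarev \cite{CHL21}, who model connected spaces by discrete groups or monoids. There the group or monoid varies, while here it is fixed and arbitrary. Two tools in our proof are adapted from known ones: derived quotients by idempotents \cite{Dri04,KY16,BCL18}, and non-overlapping relations \cite{Ber78,Ani82}. We prove the versions we need.

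\section*{Higher categorical preliminaries}

Our references for $\infty$-categories are \cite{HTT,HA}. We use the following facts.

\begin{itemize}
\item We write $\Alg_R=\Alg(\Mod_R)$ and $\Lin_R=\Mod_{\Mod_R}(\mathcal{P}r^L)$. The colimit of a diagram in $\Lin_R$ is computed as the limit in $\on{Cat}_\infty$ of the right adjoint functors \cite[\S5.5.3]{HTT}.

\item The functor $\Theta_*\colon\Alg_R\to(\Lin_R)_{\Mod_R/}$, $A\mapsto(\RMod_A,A)$, is fully faithful and has the right adjoint $(\C,Y)\mapsto\End(Y)$ \cite[Thm.~4.8.5.11]{HA}. Hence $A\mapsto\RMod_A$ preserves weakly contractible colimits \cite[Cor.~4.8.5.13]{HA}. The counit $\RMod_{\End(Y)}\to\C$ is an equivalence if $Y$ is a compact generator \cite[Thm.~7.1.2.1]{HA}.

\item For a group $G$ in spaces, let $R[G]=R\otimes\Sigma^\infty_+G$. The colimit of the constant diagram $\underline{\Mod_R}$ over $BG$ is $\RMod_{R[G]}$ \cite[Thm.~7.13]{CCRY25}.

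\item The functor $\D(-)$ takes homotopy colimits in the Morita model structure on $\on{dgCat}_k$ to colimits in $\Lin_k$, see \cite{Coh13} and \cite[Rem.~3.6]{Chr25}.

\item We grade homologically. The model category $\on{dgAlg}_{\geq0}$ of non-negatively graded dg-algebras over the field $k$ presents $\Alg_k^{\cn}$ \cite[Thm.~4.1.8.4]{HA}, which is closed under colimits in $\Alg_k$. It is left proper: freely attaching a generator preserves quasi-isomorphisms, as one sees by filtering by the number of its occurrences. For a small $1$-category $I$, the projective model structure on $\Fun(I,\on{dgAlg}_{\geq0})$ presents $\Fun(I,\Alg_k^{\cn})$ \cite[Prop.~1.3.4.25]{HA}. Colimits and left Kan extensions are left Quillen functors for the projective model structures.
\end{itemize}

\section{\texorpdfstring{$\infty$}{Infinity}-categorical actions}

We fix a small connected $\infty$-category $I$, together with $q\colon I\to|I|\simeq BG$ and $\tilde I=I\times_{BG}\ast$.

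\subsection{The universal cover}

\begin{lemma}\label{lem:cover}
The $\infty$-category $\tilde I$ is weakly contractible. For every cocomplete $\infty$-category $\mathscr{C}$, the functor $q^*\colon\Fun(BG,\mathscr{C})\to\Fun(I,\mathscr{C})$ is fully faithful. Its left adjoint $q_!$ is given at the base point by the colimit over $\tilde I$, and $\colim_I\simeq\colim_{BG}\circ\, q_!$.
\end{lemma}

\begin{proof}
Both slices of $BG$ at the base point are contractible, so both comma categories of $q$ are equivalent to $\tilde I$. This gives the formula for $q_!$. Being a weak homotopy equivalence to a Kan complex, $q$ is cofinal \cite[Cor.~4.1.2.6]{HTT}. Hence $\tilde I$ is weakly contractible \cite[Thm.~4.1.3.1]{HTT}. The counit $q_!q^*T\to T$ is the canonical map from the colimit of a constant diagram over $\tilde I$, and therefore an equivalence. The last assertion is the transitivity of left Kan extensions.
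\end{proof}

\begin{lemma}\label{lem:filtered}
Suppose that $I$ is an Ore $1$-category. Then $G$ is discrete and $\tilde I$ is filtered. Explicitly, $\tilde I$ has as objects the pairs $(i,g)$ with $i\in I$ and $g\in G$, and as morphisms $(i,g)\to(j,g')$ the morphisms $u\colon i\to j$ with $g'q(u)=g$.
\end{lemma}

\begin{proof}
Let $\pi=\pi_0G$, let $\bar q\colon I\to B\pi$ be the functor induced by $q$, and define $I'$ as in the statement, using $\pi$ and $\bar q$. Up to equivalence, $\bar q$ is the $1$-categorical localization of $I$ at all morphisms. Conditions (O1) and (O2) say that these admit a calculus of left fractions. By \cite[I.2]{GZ67}, we obtain:
\begin{itemize}
\item for all $i,j\in I$, each element of $\pi$ has the form $\bar q(v)^{-1}\bar q(u)$ for a cospan $i\xrightarrow{u}l\xleftarrow{v}j$;
\item two parallel morphisms with the same image under $\bar q$ become equal after composition with a further morphism.
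\end{itemize}
The first statement gives a cospan between any two objects of $I'$, and the second coequalizes parallel morphisms in $I'$. So $I'$ is filtered and $|I'|$ is contractible. Since $|I'|$ is the universal covering space of $|I|$, we find $G\simeq\pi$ and $\tilde I\simeq I'$.
\end{proof}

\subsection{Group quotients}

The next lemma is standard. For discrete groups, compare \cite[Lem.~2.11]{Chr25}.

\begin{lemma}\label{lem:monad}
Let $BG\to\Lin_R$ be an action on $\C$, with colimit $\iota\colon\C\to\C_G$. The right adjoint $\iota^R$ is conservative and preserves colimits. For $X\in\C$, the equivalences $\iota(g.X)\simeq\iota(X)$ of the colimit cocone induce an equivalence
\[ \colim_{g\in G}\,g.X\longrightarrow\iota^R\iota(X)\,. \]
\end{lemma}

\begin{proof}
As a limit of right adjoints, $\C_G$ is the $\infty$-category of sections of the fibration over $BG$ classified by the action \cite[Cor.~3.3.3.2]{HTT}. All sections are Cartesian, since $BG$ is a space. The functor $\iota^R$ evaluates a section at the base point. Equivalences and colimits of sections are detected pointwise, which shows the first claim. The left adjoint of evaluation is the relative left Kan extension along $\ast\to BG$ \cite[Prop.~4.3.2.17]{HTT}. Its value at the base point is the colimit, over $\ast\times_{BG}\ast\simeq G$, of the transports $g.X$ of $X$.
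\end{proof}

\section{Spectral skew group algebras}

We define skew group algebras for a group $G$ in spaces by a universal property, and then prove Theorem~\ref{thm:colim}.

\begin{construction}
Let $R[G]\to T$ be a morphism in $\Alg_R$. The induced functor $\RMod_{R[G]}\to\RMod_T$ is adjoint to a morphism $\underline{\Mod_R}\to\underline{\RMod_T}$ of constant diagrams on $BG$. We regard this morphism as a functor $BG\to(\Lin_R)_{\Mod_R/}$. Composing with $\End$ gives an action $T^{\on{ad}}\colon BG\to\Alg_R$ of $G$ on $T$, the action by conjugation.
\end{construction}

\begin{definition}\label{def:skew}
Let $D\colon BG\to\Alg_R$ be an action. The skew group algebra $D\rtimes G$ is the object of $(\Alg_R)_{R[G]/}$ corepresenting the functor $T\mapsto\Map_{\Fun(BG,\Alg_R)}(D,T^{\on{ad}})$.
\end{definition}

\begin{proposition}\label{prop:group}
The skew group algebra exists, and there is a natural equivalence $\colim_{BG}\RMod_D\simeq\RMod_{D\rtimes G}$. The multiplication map $R[G]\otimes_RD\to D\rtimes G$ is an equivalence of $R$-modules.
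\end{proposition}

\begin{proof}
Let $\C=\RMod_D$ and $Y=\iota(D)\in\C_G$. By Lemma~\ref{lem:monad}, $Y$ is a compact generator, so that $\C_G\simeq\RMod_{\End(Y)}$. The unit $\underline R\to D$ induces on colimits a functor $\RMod_{R[G]}\to\C_G$ mapping $R[G]$ to $Y$, and thus a morphism $R[G]\to\End(Y)$. For every $T$ under $R[G]$, we have
\[
\Map(D,T^{\on{ad}})\simeq\Map_{\underline{\Mod_R}/}(\RMod_D,\underline{\RMod_T})\simeq\Map_{\RMod_{R[G]}/}(\C_G,\RMod_T)\simeq\Map_{R[G]/}(\End(Y),T)\,.
\]
These equivalences use, in order, the adjunction $\Theta_*\dashv\End$, the universal property of the colimit, and the full faithfulness of $\Theta_*$. Hence $\End(Y)\simeq D\rtimes G$.

By Lemma~\ref{lem:monad} and the compactness of $D$, the $R$-linear morphism objects satisfy
\[ \End(Y)\simeq\on{Mor}_\C(D,\iota^R\iota D)\simeq\colim_{g\in G}\on{Mor}_\C(D,g.D)\,. \]
The unit $\underline R\to D$ makes $D\in\C$ a homotopy fixed point, which identifies the family $g\mapsto g.D$ with the constant one. The right-hand side is thus $R[G]\otimes_RD$. The composite $Y\simeq\iota(g.D)\simeq Y$ of this identification with the cocone is multiplication by $g^{-1}$, naturally in $g$. The equivalence $R[G]\otimes_RD\simeq\End(Y)$ is therefore the multiplication map, precomposed with the inversion of $G$.
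\end{proof}

\begin{remark}\label{rem:discrete}
If $G$ is discrete, then $\pi_*(D\rtimes G)=\bigoplus_{g\in G}g\cdot\pi_*(D)$ with $gdg^{-1}=g.d$. This is the classical skew group algebra $\pi_*(D)\ast G$. Furthermore, $D\rtimes G$ agrees with the ring spectrum of \cite[Def.~5.3]{Chr25}, both being the endomorphism algebra of $\iota(D)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:colim}]
By Lemma~\ref{lem:cover}, $q_!$ is computed by a weakly contractible colimit. Since $\RMod_{(-)}$ preserves these, the canonical morphism $q_!\RMod_A\to\RMod_{q_!A}$ is an equivalence. Thus
\[ \colim_I\RMod_A\simeq\colim_{BG}\,q_!\RMod_A\simeq\colim_{BG}\RMod_{\tilde A}\,, \]
and Proposition~\ref{prop:group} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:W}
A morphism $A\to A'$ in $\Fun(I,\Alg_R)$ induces an equivalence of homotopy quotients if and only if $\tilde A\to\tilde A'$ is an equivalence.
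\end{corollary}

\begin{proof}
By Theorem~\ref{thm:colim} and the full faithfulness of $\Theta_*$, the first condition holds if and only if $R[G]\otimes_R\tilde A\to R[G]\otimes_R\tilde A'$ is an equivalence. The morphism $\tilde A\to\tilde A'$ is a retract of this one.
\end{proof}

\begin{corollary}
If an Ore monoid $M$ acts on a ring spectrum $A$, then $\pi_*(\tilde A\rtimes G)\cong(\pi_*(A)\ast M)[M^{-1}]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:filtered}, $\pi_*(\tilde A)$ is the left Kan extension along $q$ of $\pi_*(A)$ in graded rings. By Remark~\ref{rem:discrete}, both sides are then the universal graded ring under $\pi_*(A)$ with a homomorphism from $M$ to its units of degree $0$ implementing the action by conjugation.
\end{proof}

\section{Dg-categories of fractions}

In this section, $I$ is a small connected $1$-category and $A\colon I\to\on{dgCat}_k$ is a strict diagram. We write $uX$ for the image of $X\in A_i$ under $u\colon i\to j$.

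\begin{definition}\label{def:fractions}
The dg-category $A\ast I$ has as objects the pairs $(i,X)$ with $X\in A_i$. Its morphism complexes and composition are
\[ \Hom_{A\ast I}((i,X),(j,Y))=\bigoplus_{u\colon i\to j}A_j(uX,Y)\,,\qquad (v,\alpha')\circ(u,\alpha)=(vu,\alpha'\circ v(\alpha))\,. \]
The dg-category of fractions $A[I^{-1}]$ is obtained from $A\ast I$ by adjoining strict inverses of all morphisms $\hat u=(u,\on{id})\colon(i,X)\to(j,uX)$.
\end{definition}

If $I=BG$ for a discrete group $G$, then $A[I^{-1}]=A\ast G$ is the skew group dg-category. By \cite[Prop.~1.1]{Chr25}, it is Morita equivalent to the homotopy colimit of $A$.

\begin{proposition}\label{prop:fractions}
If $I$ is Ore, then $A[I^{-1}]$ is Morita equivalent to the homotopy colimit of $A$. Its morphism complexes are the following strict colimits over categories of cospans:
\begin{equation}\label{eq:cospan}
\Hom_{A[I^{-1}]}((i,X),(j,Y))\cong\colim_{i\xrightarrow{u}l\xleftarrow{v}j}A_l(uX,vY)\,.
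\end{equation}
\end{proposition}

\begin{proof}
We use the model of $\tilde I$ from Lemma~\ref{lem:filtered}. Let $\tilde A$ be the strict colimit of $A$ over $\tilde I$, with structure functors $\kappa_{i,g}\colon A_i\to\tilde A$ and $G$-action $g.\kappa_{i,g'}=\kappa_{i,gg'}$. A dg-functor is a Morita equivalence if it is a quasi-isomorphism on morphism complexes and its image thickly generates the perfect derived category of the target. Both conditions pass to filtered colimits. Strict filtered colimits are therefore homotopy colimits, and $\tilde A$ is the homotopy left Kan extension of $A$ along $q$. By Lemma~\ref{lem:cover} and \cite[Prop.~1.1]{Chr25}, the homotopy colimit of $A$ is Morita equivalent to $\tilde A\ast G$.

For $u\colon i\to j$, we have $\kappa_{j,1}u=q(u).\kappa_{i,1}$. We can thus define a dg-functor
\[ \Phi\colon A\ast I\to\tilde A\ast G\,,\qquad(i,X)\mapsto\kappa_{i,1}X\,,\qquad(u,\alpha)\mapsto(q(u),\kappa_{j,1}\alpha)\,. \]
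It inverts all $\hat u$, and so factors through $A[I^{-1}]$. It is essentially surjective, since $\kappa_{i,g}X\cong\kappa_{i,1}X$ in $\tilde A\ast G$.

Fix $(j,Y)$ and consider the strict colimit of right dg-modules
\[ N=\colim_{v\colon j\to l}\Hom_{A\ast I}(-,(l,vY))\,, \]
with transition maps given by the $\hat u$. Its value at $(i,X)$ is the right-hand side of \eqref{eq:cospan}. The assignment $\alpha\mapsto\Phi(\hat v)^{-1}\Phi(\alpha)$ defines a morphism from $N$ to $\Hom_{\tilde A\ast G}(\Phi(-),\Phi(j,Y))$. At $(i,X)$, the target is $\bigoplus_{g}\tilde A(\kappa_{i,g}X,\kappa_{j,1}Y)$. The summand indexed by $g$ is the colimit of $A_l(uX,vY)$ over the cospans from $(i,g)$ to $(j,1)$ in $\tilde I$, that is, over the cospans in $I$ with $q(v)^{-1}q(u)=g$. The morphism is thus an isomorphism.

In particular, $N$ inverts all $\hat u$ and is an $A[I^{-1}]$-module. For any $A[I^{-1}]$-module $N'$, we have $\Hom(N,N')=\lim_vN'(l,vY)\cong N'(j,Y)$. Hence $N$ is the $A[I^{-1}]$-module represented by $(j,Y)$. This proves \eqref{eq:cospan} and shows that $A[I^{-1}]\to\tilde A\ast G$ is fully faithful.
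\end{proof}

\begin{example}
Let $I=B\mathbb{N}$ act by a dg-endofunctor $F$. Then \eqref{eq:cospan} reads $\colim_p\bigoplus_{n\geq0}A(F^nX,F^pY)$, which is Keller's orbit dg-category \cite{Kel05}. It is thus the homotopy quotient whether or not $F$ is a Morita equivalence. Compare \cite[Rem.~4.6]{Chr25} and \cite{KK24}.
\end{example}

\section{Actions without the Ore conditions}

In this section, we prove Theorems~\ref{thm:ore} and~\ref{thm:dichotomy}. The first two subsections concern a single algebra. The failure of the Ore conditions enters in Section~\ref{subsec:relations}.

\subsection{Connective dg-algebras as derived quotients}

\begin{construction}\label{constr:E}
For $n\in\mathbb{Z}$, let $C_n$ be the complex $k\xrightarrow{1}k$ in degrees $1-n$ and $-n$. Set
\[ U=\bigoplus_{n\in\mathbb{Z}}C_n^{\oplus\mathbb{N}}\,,\qquad V=k\oplus U\,,\qquad\M=\End_k(V)\,, \]
and let $e\in\M$ be the projection onto $U$. Since $U$ is contractible, the unit $k\to\M$ is a quasi-isomorphism and $e$ is a boundary. For $D\in\on{dgAlg}_{\geq0}$, define
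\[ E(D)=\tau_{\geq0}(\M\otimes D)\,,\qquad S(D)=E(D)_0=Z_0(\M\otimes D)\,. \]
Then $S(D)$ is an ordinary algebra containing the idempotent $e=e\otimes1$. There are natural morphisms $S(D)\to E(D)\leftarrow D$, the second of which is a quasi-isomorphism. The functor $S$ preserves injective morphisms.
\end{construction}

\begin{lemma}\label{lem:quotient}
Let $S=S(D)$ and $E=E(D)$. For every $T\in\Alg_k$, the map $\Map(E,T)\to\Map(S,T)$ is an equivalence onto the union of those components which send $e$ to $0\in H_0(T)$.
\end{lemma}

\begin{proof}
For any complex $N$, projection onto the coefficient of the generator of degree $-n$ gives a natural isomorphism $Z_0(C_n\otimes N)\cong N_n$. The complexes $C_n\otimes V$ and $U$ are isomorphic, since both are contractible with differentials of countably infinite rank in every degree. We obtain isomorphisms of right dg-$\M$-modules
\[ C_n\otimes\M\cong\Hom_k(V,C_n\otimes V)\cong\Hom_k(V,U)=e\M\,. \]
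For $n\geq1$, this yields isomorphisms of right $S$-modules
\[ E_n\cong Z_0(C_n\otimes\M\otimes D)\cong Z_0(e\M\otimes D)=eS\,. \]
So $E/S$ is a bounded below complex of copies of $eS$. It thus lies in the localizing subcategory of $\D(S)$ generated by $eS$.

As $e$ is a boundary, $eS\otimes^L_SE\simeq eE\simeq0$. Hence $(E/S)\otimes_S^LE\simeq0$ and $E\otimes^L_SE\simeq E$, so that the restriction functor $\D(E)\to\D(S)$ is fully faithful. Every module $N$ in its image satisfies $\on{RHom}_S(eS,N)\simeq Ne\simeq0$. Conversely, if $Ne\simeq0$, then $\on{RHom}_S(E/S,N)\simeq0$, and $N\simeq\on{RHom}_S(E,N)$ lies in the image.

It follows that $\D(E)$ is the pushout in $\Lin_k$ of $0\leftarrow\Mod_k\xrightarrow{-\otimes eS}\D(S)$. Linear functors out of $\D(E)$ are therefore the same as linear functors out of $\D(S)$ which annihilate $eS$. The functor induced by $S\to T$ annihilates $eS$ if and only if $e$ vanishes in $H_0(T)$. The lemma follows from the full faithfulness of $\Theta_*$.
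\end{proof}

\subsection{Non-overlapping relations}

Given an algebra $S$ and a set $X$, we write $S\langle X\rangle$ for the free product of $S$ with $k\langle X\rangle$.

\begin{lemma}\label{lem:words}
Let $S$ be an ordinary algebra with basis $\{1\}\sqcup\Sigma$, and let $X$ be a set of generators of degree $0$. Let $\Lambda$ be a set of two-letter words in $X$, such that no letter occurs both as a first letter and as a second letter of words in $\Lambda$. For $w\in\Lambda$, let $\rho_w$ be an element of $S+SXS\subset S\langle X\rangle$. Then the dg-algebra
\[ P=S\langle X,\tau_w\mid w\in\Lambda\rangle\,,\qquad|\tau_w|=1\,,\qquad d\tau_w=w-\rho_w\,, \]
has homology concentrated in degree $0$. A basis of $H_0(P)$ is given by the \emph{normal words}: the words in $\Sigma\sqcup X$ with no two adjacent letters from $\Sigma$ and no subword in $\Lambda$.
\end{lemma}

\begin{proof}
A basis of $P$ consists of the words in $\Sigma\sqcup X\sqcup\{\tau_w\}$ with no two adjacent letters from $\Sigma$. Give these three kinds of letters the weights $0$, $1$ and $2$. The words of weight at most $n$ span a subcomplex $P^{\leq n}$. In the associated graded complex, the differential replaces one letter $\tau_w$ by $w$. It does not change the word obtained by replacing every $\tau_w$ by $w$. The associated graded complex therefore splits as a direct sum indexed by words in $\Sigma\sqcup X$ with no two adjacent letters from $\Sigma$.

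Suppose that such a word contains $m$ occurrences of words from $\Lambda$. By hypothesis, they are pairwise disjoint. The corresponding summand is thus the $m$-th tensor power of the complex $k\xrightarrow{1}k$ in degrees $1$ and $0$. It is acyclic for $m>0$, and is $k$ in degree $0$ for $m=0$. The assertion follows for $P^{\leq n}$ by induction on $n$, and for $P$ by passing to the union.
\end{proof}

\subsection{Killing an idempotent in the dilation}\label{subsec:relations}

Let $I$ be a small connected $1$-category which is not Ore. We fix one of the following configurations in $I$.
\begin{description}
\item[Case 1.] Morphisms $f\colon a\to b$ and $h\colon a\to c$ with $uf\neq vh$ for all $u\colon b\to i$ and $v\colon c\to i$.
\item[Case 2.] Morphisms $s\colon a'\to a$ and $f,h\colon a\to b$ with $fs=hs$, such that $uf\neq uh$ for all $u\colon b\to i$. In this case, we set $c=b$.
\end{description}
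Let $\N=\Fun(I,\on{dgAlg}_{\geq0})$ be the $1$-category of strict diagrams and $\Ord=\Fun(I,\Alg_k^\heartsuit)\subset\N$. Mapping spaces between diagrams are always formed in $\Fun(I,\Alg_k^{\cn})$.

To \emph{attach a generator $x$ at $j$} to a diagram means to adjoin freely, at each object $i$, generators $x_u$ indexed by the morphisms $u\colon j\to i$. A morphism $t$ acts by $t(x_u)=x_{tu}$, and we write $x=x_{\on{id}}$. The differential $dx$ is a prescribed cycle at $j$, and $dx_u=u(dx)$. Attaching a generator is a projective cofibration.

\begin{construction}\label{constr:Gamma}
Let $D\in\N$, let $e\in D_b$ be an idempotent of degree $0$, and put $\beta=1-e$. We define $\Gamma(D,e)\in\N$ by attaching to $D$
\begin{itemize}
\item in degree $0$, a generator $y$ at $a$, a generator $x$ at $c$, and generators $z,\ell,p_1,p_2,\dots$ at $b$;
\item in degree $1$, a generator $\xi$ at $c$, and generators $\zeta,\sigma_1,\sigma_2,\dots$ at $b$.
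\end{itemize}
The differentials are
\[
d\xi=xy_h-1\,,\qquad
d\zeta=\begin{cases}y_fz&\text{in Case 1,}\\ xy_f-1-z&\text{in Case 2,}\end{cases}\qquad
d\sigma_n=p_nz-r_n\,,
\]
where
\[ r_1=\ell\beta-1\,,\qquad r_2=y_f-1\,,\qquad r_{n+2}=p_n\quad(n\geq1)\,. \]
The diagram $\Gamma(D,e)$ is functorial in the pair $(D,e)$.
\end{construction}

The first two relations force $z=0$ once $y_f$ and $y_h$ are identified, which happens in the dilation but at no object of $I$. The remaining relations then make $\beta$ left invertible and remove the auxiliary generators. The next two lemmas make this precise.

\begin{lemma}\label{lem:pointwise}
If $D\in\Ord$, then $\Gamma(D,e)$ has, at each object, homology concentrated in degree $0$. If furthermore all morphisms of $I$ are monomorphisms and all transition maps of $D$ are injective, then so are those of $H_0\Gamma(D,e)$.
\end{lemma}

\begin{proof}
Fix $i\in I$. If $D_i=0$, then $\Gamma(D,e)_i=0$. Otherwise, we apply Lemma~\ref{lem:words} with $S=D_i$. With $u\colon b\to i$ and $v\colon c\to i$, the words attached to $\xi_v$, $\zeta_u$ and $\sigma_{n,u}$ are
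\begin{align*}
&x_vy_{vh}\,,\quad y_{uf}z_u\,,\quad p_{n,u}z_u&&\text{in Case 1,}\\
&x_vy_{vh}\,,\quad x_uy_{uf}\,,\quad p_{n,u}z_u&&\text{in Case 2.}
\end{align*}
All other terms in the differentials lie in $S+SXS$.

In Case 1, these words are pairwise distinct. The first letters are the $x_v$, $y_{uf}$ and $p_{n,u}$, and the second letters are the $y_{vh}$ and $z_u$. These two sets are disjoint because $uf\neq vh$. In Case 2, the first letters are of type $x$ or $p$, and the second letters are of type $y$ or $z$. The words are pairwise distinct because $uf\neq uh$. Thus Lemma~\ref{lem:words} applies in both cases.

Now let $t\colon i\to j$ be a monomorphism, with $0\neq D_i\to D_j$ injective. Extend the image of a basis $\{1\}\sqcup\Sigma$ of $D_i$ to a basis of $D_j$. Then $t$ is injective on letters. A two-letter word belongs to the above list for $i$ if and only if its image belongs to the list for $j$. For instance, $x_{tv}y_{tv'}$ has the form $x_{tv}y_{tvh}$ if and only if $v'=vh$, and the other types are checked by the same cancellation of $t$. So $t$ maps normal words injectively to normal words, and is injective on $H_0$.
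\end{proof}

\begin{lemma}\label{lem:colimit}
Let $D\in\N$ and $T\in\Fun(BG,\Alg_k^{\cn})$. Then
\[ \Map(\Gamma(D,e),q^*T)\longrightarrow\Map(D,q^*T) \]
is an equivalence onto the union of those components which send $e$ to $0\in H_0(T_b)$, where $T_b=(q^*T)_b$.
\end{lemma}

\begin{proof}
In Case 1, let $J$ be the category $b\leftarrow a\to c$. In Case 2, let $J$ be the category $a'\to a\rightrightarrows b$ with the relation $fs=hs$. The chosen configuration is a functor $\phi\colon J\to I$. In both cases $J$ has an initial object, so $|J|$ is contractible and $\phi^*q^*T$ is equivalent to the constant diagram with value $T_b$.

Let $F$ be the $J$-diagram obtained from the constant diagram $k$ by attaching a generator $\beta$ of degree $0$ at $b$. Let $P$ be obtained from $F$ by attaching the generators of Construction~\ref{constr:Gamma}, with the same formulas for the differentials. Then $F\to P$ is a cofibration between cofibrant diagrams, and
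\[ \Gamma(D,e)=D\amalg_{\phi_!F}\phi_!P\,, \]
where $\beta$ is mapped to $1-e$. By left properness, this is a homotopy pushout. By adjunction, the map in the statement is therefore a base change of
\begin{equation}\label{eq:basechange}
\Map(Q,T_b)\longrightarrow\Map(k[\beta],T_b)\,,\qquad Q=\colim_JP\,.
\end{equation}

The dg-algebra $Q$ is freely generated by $\beta,x,y,z,\ell,p_n,\xi,\zeta,\sigma_n$, with the differentials of Construction~\ref{constr:Gamma} and $y_f=y_h=y$. Put $\omega=x\zeta-\xi z$ in Case 1 and $\omega=\xi-\zeta$ in Case 2. In both cases, $d\omega=z$. We may replace the generators $\sigma_n$ by $\sigma_n'=p_n\omega-\sigma_n$, which satisfy $d\sigma_n'=r_n$. This exhibits $Q$ as the free product of the three cofibrant dg-algebras
\[ L=k\langle\beta,\ell,\sigma_1'\rangle\,,\qquad Q_1=k\langle x,y,z,\xi,\zeta,\sigma_2'\rangle\,,\qquad Q_2=k\langle p_n,\sigma_{n+2}'\mid n\geq1\rangle\,. \]

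The algebra $Q_2$ is the tensor algebra of an acyclic complex, so $Q_2\simeq k$. Likewise, the morphism $k\langle y,\sigma_2'\rangle\to k$ with $y\mapsto1$ is a quasi-isomorphism. Its cobase change is a quasi-isomorphism $Q_1\to k\langle x,z,\xi,\zeta\rangle$. In the target, $d\xi=x-1$, and $d\zeta$ is either $z$ or $x-1-z$. The target is thus the tensor algebra of the acyclic complex spanned by $x-1,z,\xi,\zeta$. Hence $Q_1\simeq k$, and $L\to Q$ is a quasi-isomorphism.

Since $d\sigma_1'=\ell\beta-1$, the fiber of \eqref{eq:basechange} over a point $\beta\in\Omega^\infty T_b$ is the fiber over $1$ of right multiplication by $\beta$ on $\Omega^\infty T_b$. At the points coming from $\Map(D,q^*T)$, we have $\beta=1-e$ with $e$ idempotent in $H_0(T_b)$. If the fiber is not empty, then $e=\ell(1-e)e=0$ in $H_0(T_b)$. If $e=0$, multiplication by $\beta$ is an equivalence, and the fiber is contractible.
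\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By Corollary~\ref{cor:W}, $W$ is the class of morphisms inverted by $q_!$.

Suppose first that $I$ is Ore. Filtered colimits of ordinary algebras are ordinary. By Lemmas~\ref{lem:cover} and~\ref{lem:filtered}, $q_!$ restricts to a functor $\Fun(I,\Alg_k^\heartsuit)\to\Fun(BG,\Alg_k^\heartsuit)$ with the fully faithful right adjoint $q^*$. It is therefore the localization at the morphisms it inverts \cite[Prop.~5.2.7.12]{HTT}.

Now suppose that $I$ is not Ore. We also write $W$ for the class of morphisms in $\N$ inverted by $q_!$. These are the morphisms which induce an equivalence on $\Map(-,q^*T)$ for all $T\in\Fun(BG,\Alg_k^{\cn})$. In the composite
\[ \N\longrightarrow\Fun(I,\Alg_k^{\cn})\xrightarrow{\ q_!\ }\Fun(BG,\Alg_k^{\cn})\,, \]
the first functor is the localization at the objectwise quasi-isomorphisms, and every morphism in its target is equivalent to the image of a morphism in $\N$. The second functor is a localization by Lemma~\ref{lem:cover}. Hence $\N[W^{-1}]\simeq\Fun(BG,\Alg_k^{\cn})$. It remains to show that the inclusion $\Ord\subset\N$ induces an equivalence $\Ord[W^{-1}]\simeq\N[W^{-1}]$.

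Given $D\in\N$, we apply Construction~\ref{constr:E} objectwise. This gives diagrams $S=S(D)\in\Ord$ and $E=E(D)\in\N$, with an idempotent $e$ preserved by all transition maps. Define
\[ K\colon\N\to\Ord\,,\qquad K(D)=H_0\Gamma(S,e)\,. \]
There is a zigzag, natural in $D$,
\begin{equation}\label{eq:zigzag}
K(D)\xleftarrow{\ (1)\ }\Gamma(S,e)\xrightarrow{\ (2)\ }\Gamma(E,e)\xleftarrow{\ (3)\ }E\xleftarrow{\ (4)\ }D\,.
\end{equation}
We claim that all four morphisms lie in $W$. The morphisms (1) and (4) are objectwise quasi-isomorphisms, by Lemma~\ref{lem:pointwise} and Construction~\ref{constr:E}. The morphism (3) lies in $W$ by Lemma~\ref{lem:colimit}, because $e$ vanishes in $H_0(E_b)$.

For (2), recall that a mapping space of diagrams is a limit of mapping spaces between their values. By Lemma~\ref{lem:quotient}, $\Map(E,q^*T)$ is thus the union of those components of $\Map(S,q^*T)$ which kill $e$ at every object. As $I$ is connected and the transition maps of $q^*T$ are equivalences, it is the same to kill $e$ at the single object $b$. By Lemma~\ref{lem:colimit}, $\Map(\Gamma(S,e),q^*T)$ is the same union of components. Since $\Map(\Gamma(E,e),q^*T)\simeq\Map(E,q^*T)$, the morphism (2) lies in $W$. This proves the claim.

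By two-out-of-three, all functors in \eqref{eq:zigzag} preserve $W$. The zigzag shows that $K$, followed by the inclusion, induces the identity of $\N[W^{-1}]$ up to equivalence.

For the other composite, let $D\in\Ord$. Then $E\to H_0(E)\cong D$ is an objectwise quasi-isomorphism mapping $e$ to $0$. By left properness, $\Gamma(E,e)\to\Gamma(D,0)$ is also one. By Lemma~\ref{lem:pointwise}, all five terms of \eqref{eq:zigzag} therefore have homology concentrated in degree $0$. Applying $H_0$ gives a natural zigzag in $\Ord$ of morphisms in $W$ between $K(D)$ and $D$. So $K$ and the inclusion induce mutually inverse equivalences.

The description of the homotopy quotients now follows from Theorem~\ref{thm:colim}. Finally, suppose that all morphisms of $I$ are monomorphisms, and let $T\in\Fun(BG,\Alg_k^{\cn})$. By the small object argument, we can represent $q^*T$ by a diagram $D\in\N$ obtained from $k$ by successively attaching generators. Its transition maps are injective on the free generators, and hence injective. So are those of $S(D)$ and, by Lemma~\ref{lem:pointwise}, those of $K(D)$. By \eqref{eq:zigzag}, we have $q_!K(D)\simeq q_!q^*T\simeq T$.
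\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ore}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:fractions}. For a diagram $A$ of ordinary algebras, $A[I^{-1}]$ is concentrated in degree $0$, and all its objects are isomorphic since $I$ is connected. This shows (2)$\Rightarrow$(3).

Suppose that $I$ is not Ore. Let $T=k[\theta]$, with $|\theta|=1$, zero differential and trivial $G$-action. By Theorem~\ref{thm:dichotomy}, there is a diagram of ordinary algebras with homotopy quotient $\D(T\rtimes G)$. This $\infty$-category contains a compact object with endomorphism complex $k[G]\otimes T$, whose homology is unbounded. The compact objects in the derived category of an ordinary algebra are bounded complexes of finitely generated projective modules, and their endomorphism complexes are bounded. Hence (3) fails.
\end{proof}

\begin{example}\label{ex:final}~
\begin{enumerate}[(1)]
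\item Let $M=\{1,m_1,m_2\}$ with $m_im_j=m_j$. Condition (O1) fails, since $Mm_1$ and $Mm_2$ are disjoint. The element $m_1$ is a natural transformation from the constant endofunctor of $BM$ to the identity, so $G$ is trivial. Thus
\[ \Fun(BM,\Alg_k^\heartsuit)[W^{-1}]\simeq\Alg_k^{\cn}\,, \]
and the derived $\infty$-category of every connective dg-algebra is the homotopy quotient of an ordinary algebra by $M$. The opposite monoid is Ore, so all homotopy quotients of ordinary algebras by it are ordinary.

\item The free monoid on $n\geq2$ generators is cancellative and not Ore, and $G$ is the free group on $n$ generators. Every connective dg-algebra with $n$ self-equivalences is thus the dilation of an ordinary algebra with $n$ injective endomorphisms.

\item Let $I$ be the category $b\leftarrow a\to c$. We find that every connective dg-algebra is the homotopy pushout of two injective homomorphisms of ordinary algebras.
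\end{enumerate}
\end{example}

\end{document}
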